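\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf No condition of Catlin type characterizes compactness of the $\db$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
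Let $n\geq 2$. We show that a set $A\subset\R$ is the set of parameters at which the $\db$-Neumann operator $N_1$ is compact, for some smooth family of smooth, bounded pseudoconvex domains in $\C^n$, if and only if $A$ is an $F_{\sigma\delta}$ set. The domains can be chosen with comparable Levi forms and with the supports of their Levi cores in correspondence. Consequently, compactness is not determined by the size of the Levi form and the support of the Levi core, and no countable list of conditions of the same kind as Property ($P$) characterizes it.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords. $\db$-Neumann problem, compactness, Property ($P$), Levi core, holonomy.\\ Mathematics Subject Classification. Primary 32W05; Secondary 03E15.}}

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^\infty$ boundary. A long-standing goal in the $\db$-Neumann problem is to decide from the geometry or potential theory of $b\Omega$ whether $N_1$ is compact; see \cite[Chapter 4]{St10}. The standard sufficient conditions are Catlin's Property ($P$) \cite{Ca84} and McNeal's weaker Property ($\tilde P$) \cite{Mc02}. Property ($P$) is also necessary on convex domains \cite{FuSt98} and on smooth Hartogs domains in $\C^2$ \cite{ChFu05}. Treuer \cite{Tr22} proved that it needs to be checked only on the support of the Levi core of Dall'Ara and Mongodi \cite{DaMo21}; see \cite{DMT25, GST23} for refinements.

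It is now known that Property ($P$) is not necessary in general. Wang, Yuan and Zhang \cite{WYZ26} found a domain in $\C^3$ with $N_1$ compact and an analytic disc in the boundary. Yuan \cite{Yu26} found a domain in $\C^2$ which has Property ($\tilde P$) but not Property ($P$). These examples dispose of particular conditions. They leave open whether a further weakening of Property ($P$), or a condition on where and how fast the Levi form degenerates, is both necessary and sufficient. We show that neither exists, in any dimension $n\ge2$.

By a \emph{smooth family} we mean bounded pseudoconvex domains $\Omega_s=\{\rho(\cdot,s)<0\}$, $s\in\R$, all contained in one compact subset of an open set $U\subset\C^n$, where $\rho\in C^\infty(U\times\R)$ and each $\rho(\cdot,s)$ is a defining function. An $F_{\sigma\delta}$ set is a countable intersection of countable unions of closed sets. Our main result is the following.

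\begin{theorem}\label{main}
Let $n\ge2$ and $A\subset\R$. There is a smooth family $\{\Omega_s\}$ in $\C^n$ with
$$A=\{s:\ N_1\text{ is compact on }\Omega_s\}$$
if and only if $A$ is an $F_{\sigma\delta}$ set. In that case the family can be chosen together with diffeomorphisms $F_s:b\Omega_0\to b\Omega_s$ such that
\begin{enumerate}[\upshape(i)]
\item $F_s$ maps the support of the Levi core of $b\Omega_0$ onto that of $b\Omega_s$;
\item the ordered eigenvalues of the Levi forms at $p$ and at $F_s(p)$ are comparable, with a constant independent of $p$ and $s$.
\end{enumerate}
\end{theorem}

For instance, $N_1$ can be compact exactly when $s$ is rational. Nothing of the sort can happen for Property ($P$). That property asks, for each $M$, for an auxiliary function which continues to work after a small perturbation of the domain. We isolate this feature.

\begin{definition}
A condition on smooth, bounded pseudoconvex domains is \emph{open} if, in every smooth family, it holds for an open set of parameters. A condition is \emph{of Catlin type} if it is the conjunction of countably many open conditions.
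\end{definition}

Properties ($P$) and ($\tilde P$) are of Catlin type. By \cite{Tr22}, so is Property ($P$) for the support of the Levi core.

\begin{cor}\label{cor1}
Let $n\geq 2$. Given countably many conditions of Catlin type, each sufficient for compactness of $N_1$, there is a smooth, bounded pseudoconvex domain in $\C^n$ which has $N_1$ compact and satisfies none of them.
\end{cor}

The second half of Theorem \ref{main} rules out another class of criteria, whatever their logical form.

\begin{cor}\label{cor2}
Let $n\ge 2$. There are two smooth, bounded pseudoconvex domains in $\C^n$, and a diffeomorphism of their boundaries satisfying {\upshape(i)} and {\upshape(ii)}, such that $N_1$ is compact on exactly one of them.
\end{cor}

These results do not exclude criteria that are as complicated as the compactness estimate itself, such as the spectral criterion in \cite{Sa10}.

Our domains are fibered over the plane and are weakly pseudoconvex over a Swiss cheese. Following the Levi null direction around a hole moves the fiber by an affine map of the real line. When all of these maps are translations, Dirichlet's approximation theorem produces frequencies that do not notice the holes, and compactness fails. This is the mechanism of Christ and Fu \cite{ChFu05}. The new point is that, without changing the size of the Levi form, we can turn some of the translations into dilations. Then $N$ holes have about $N^2$ commutators, which is enough to disturb every large frequency. The twisting that creates the dilations is that of the worm domain \cite{DiFo77}. Complex tangential flows were used to prove compactness in \cite{St04, MuSt07}, and abelian covers of perforated domains appear, for a different purpose, in \cite{Yu26}.

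We end the paper with an example that makes Corollary \ref{cor2} explicit.

\section{Property ($P$), the Levi core and a family of domains}

We write $f''(\xi)=\sum f_{z_j\bar z_k}\xi_j\bar\xi_k$ for the complex Hessian, $dm$ for area measure in $\C$, and $\D(z,\epsilon)$ for an open disc.

\begin{definition}
A compact set $K\subset\C^n$ has Property ($P$) if for every $M$ there is a $C^2$ function $\lambda$ near $K$ with $\lambda''(\xi)\ge M|\xi|^2$ and $0\le\lambda\le1$. It has Property ($\tilde P$) if this holds with $\lambda''(\xi)\geq|\partial\lambda(\xi)|^2$ in place of $0\le\lambda\le1$.
\end{definition}

Let $\N$ be the Levi null distribution of $b\Omega$, and let $S_\N$ be its support, the set of weakly pseudoconvex points. Let $T_pS_\N$ consist of the vectors in $T_pb\Omega$ that annihilate all smooth functions vanishing on $S_\N$. The Levi core $\mathfrak C(\N)$ is obtained by transfinite iteration of the step $\N_p\mapsto\N_p\cap\C T_pS_\N$, see \cite{DaMo21}. We only need that $\mathfrak C(\N)=\N$ when the first step changes nothing.

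We identify a $(0,1)$-form $u=\sum u_kd\bar z_k$ with the vector field $\sum u_k\partial_{z_k}$, and put $Q(u)=\|\db u\|^2+\|\db^*u\|^2$. A form that is smooth or Lipschitz on $\overline\Omega$ lies in the domain of $Q$ exactly when $\partial\rho(u)=0$ on $b\Omega$, and the smooth ones are dense in that domain. For smooth $u$ in the domain and $\lambda\in C^2(\overline\Omega)$ with $0\le\lambda\le1$,
\begin{equation}\label{MK}
Q(u)=\sum_{j,k}\Big\|\frac{\partial u_j}{\partial\bar z_k}\Big\|^2+\int_{b\Omega}\frac{\rho''(u)}{|\nabla\rho|},\qquad
\int_\Omega e^{\lambda-1}\lambda''(u)\le Q(u),\qquad \|u\|^2\le CQ(u).
\end{equation}
The operator $N_1$ is compact if and only if $Q$-bounded sequences are precompact in $L^2(\Omega)$. Such sequences are always locally precompact in $\Omega$ and near strongly pseudoconvex boundary points. These facts can be found in \cite[Chapters 2--4]{St10}.

Let $\delta$ be the distance to $b\Omega$. For $l=1,2,\dots$ define
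$$\Lambda_l(\Omega)=\inf\Big\{Q(u)+l\int_\Omega\delta|u|^2:\ \|u\|=1\Big\},\qquad \Lambda(\Omega)=\sup_l\Lambda_l(\Omega).$$

\begin{lem}\label{Lambda}
\begin{enumerate}[\upshape(a)]
\item $N_1$ is noncompact if and only if $\Lambda(\Omega)<\infty$. This happens if and only if there are smooth forms $u_k$ with $\|u_k\|=1$, $\sup Q(u_k)<\infty$ and $\int\delta|u_k|^2\to0$.
\item Each $\Lambda_l$ is upper semicontinuous under $C^2$ convergence of defining functions.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Lambda<\infty$, near minimizers for the $\Lambda_l$ form a sequence as in (a). Such a sequence tends weakly to zero, so $N_1$ is not compact. If $N_1$ is not compact, there is a weakly null, $Q$-bounded sequence of smooth unit forms. It tends to zero in $L^2_{\rm loc}(\Omega)$, so $\int\delta|u_k|^2\to0$ and $\Lambda\le\liminf Q(u_k)$.

For (b), let $\rho_k\to\rho$ in $C^2$. Extend a smooth form $u$ in the domain of $Q$ smoothly to a neighborhood of $\overline\Omega$, and write $\partial\rho(u)=c\rho$ with $c$ smooth. Let $\vartheta$ be a cutoff equal to $1$ near $b\Omega$ and supported where $d\rho\ne0$. Then
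$$u-\vartheta\,|\partial\rho_k|^{-2}\big(\partial\rho_k(u)-c\rho_k\big)\,\db\rho_k$$
satisfies the boundary condition on $\{\rho_k=0\}$ for large $k$, and it tends to $u$ in $C^1$.
\end{proof}

We now build the Swiss cheese. Fix a large integer $j_0$ and put
$$R_j=2^{-48^j},\qquad d_j=16^{-j}/256.$$
We start with two \emph{initial holes}, $\{|z|<1/5\}$ and $\{|z|>4/5\}$. At stage $j\ge j_0$, consider the closed dyadic squares of side $2^{-j}$. Call such a square \emph{filled} if its horizontal midline is at distance more than $2^{-j-3}$ from all earlier holes. On the midline of each filled square place $127\cdot8^j$ new holes. They are open discs of radius $R_j$, with centers at distances $2d_j,4d_j,\dots$ from the left side of the square. We give each of them an exponent $e(H)$:
\begin{itemize}
\item $8^j$ holes \emph{of the first kind} get the exponents $64^j+i$, $0\le i<8^j$;
\item $126\cdot8^j$ holes \emph{of the second kind} get the exponents $64^j+8^ji$, $0\le i<126\cdot 8^j$.
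\end{itemize}
There are at most $512\cdot32^j$ holes of stage $j$. The purpose of the exponents is this:
\begin{equation}\label{sums}
\parbox{0.84\textwidth}{if $2\cdot64^j\le m<2\cdot64^{j+1}$, then every filled square of stage $j$ has a hole $H_1$ of the first kind and a hole $H_2$ of the second kind with $e(H_1)+e(H_2)=m$.}
\end{equation}
Let $S$ be the complement of the union of all holes.

\begin{lem}\label{cheese}
If $j_0$ is large, then the following hold.
\begin{enumerate}[\upshape(a)]
\item The disc of radius $d_j$ concentric with a hole of stage $j$ lies in the square of that hole, and meets no other hole of stage at most $j+1$.
\item $S$ has positive area in every neighborhood of each of its points.
\item Almost every point of $S$ lies in a filled square of stage $j$ for all large $j$.
\item There is a point $z_*$ with $2/5<|z_*|<3/5$ which is a density point of the complement of the discs of radius $\sqrt{R_j}$ concentric with the holes of stage $j$, $j\geq j_0$.
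\end{enumerate}
\end{lem}
\begin{proof}
Midlines of stages $i<j$ are at least $2^{-j-1}$ apart. This and the construction give (a). Holes of stage at most $j$ are at least $d_j$ apart. So for $z\in S$ and $j$ large, $\D(z,d_j/2)$ meets at most one of them, and that one omits $z$ and covers at most two thirds of the disc. The later holes have total area $o(d_j^2)$. This proves (b).

A hole that prevents a square of stage $j$ from being filled is initial or has radius at least $2^{-j-2}$. A point of $S$ in that square is within $2^{1-j}$ of the boundary circle of the hole. Since the radii of all the circles have a finite sum, these points form a set of area $O(2^{-j})$. The Borel--Cantelli lemma gives (c). Finally, (d) holds because $\sum_{j\ge j_0}32^jR_j$ is small.
\end{proof}

Fix a smooth function that is positive on the unit disc and zero elsewhere. By translating, dilating and multiplying it by a constant we get, for each hole $H$ of stage $j$, a function $h_H\geq0$ which is positive exactly on $H$ and satisfies
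\begin{equation}\label{bump}
4\int h_H\,dm=2^{-e(H)},\qquad \|h_H\|_{C^k}\le C_k\,2^{-64^j}R_j^{-k-2}.
\end{equation}
Let $h_0\geq 0$ be a small smooth function that is positive exactly on the initial holes. Then $h=h_0+\sum h_H$ is smooth, and $S=\{h=0\}$.

Let $\mathcal X$ be the space of sequences $\sigma=(\sigma_H)$ in $[0,1]$, indexed by the holes of the second kind. It is compact in the product topology. For $\sigma\in\mathcal X$ put
$$b=\sum\sigma_Hh_H,\qquad a=h-b.$$
Both functions are nonnegative. Define real functions $\theta,\phi$ on $\overline{\D}(0,2)$, with zero boundary values, by
\begin{equation}\label{PDE}
-\theta_{z\bar z}=b,\qquad \phi_{z\bar z}+2\im(\theta_{\bar z}\phi_z)+|\theta_z|^2\phi=a.
\end{equation}
If $h$ is small in $C^1$, the second operator is a small perturbation of the Laplacian. By Schauder theory, \eqref{PDE} then has a unique solution, which is smooth, satisfies $\|\phi\|_{C^2}\le C\|a\|_{C^1}$, and depends smoothly on $(a,b)$ in H\"older spaces of every order. We choose $h_0$ so small and $j_0$ so large that $\|\theta\|_{C^2}+\|\phi\|_{C^2}\le\epsilon_0$ for all $\sigma$, where $\epsilon_0$ is a small constant.

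Write points of $\C^n$ as $(z,w,t)$ with $t=(t_2,\dots,t_{n-1})$; when $n=2$ the variable $t$ is absent. Put
$$\omega=x+iy=e^{i\theta}w+\phi,\qquad \zeta=e^{i\theta/2}t,\qquad r=x+|t|^2,\qquad q=|z|^2+|\omega-3i|^2+|t|^2.$$
Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,1]$, $\chi'>0$ on $(1,\infty)$ and $\chi(2)\ge2$. Our domains are
$$\Omega_\sigma=\{|z|<2,\ \rho<0\},\qquad\rho=r+\chi(q).$$
The diffeomorphism $\Psi_\sigma(z,w,t)=(z,\omega,\zeta)$ maps $\Omega_\sigma$ onto a smooth convex domain that does not depend on $\sigma$. On $\overline{\Omega}_\sigma$ we have $\chi(q)\le\sqrt q$. Hence $q<2$, $1<y<5$ and $\chi\le\chi'$ there. By \eqref{bump}, the map $\sigma\mapsto\rho$ is continuous from $\mathcal X$ to $C^\infty$.

\begin{lem}\label{Levi}
$\Omega_\sigma$ is pseudoconvex. Uniformly in $\sigma$, the least eigenvalue of its Levi form is comparable to $\ell=h(z)+\chi'(q)+\chi''(q)$, and the other eigenvalues are comparable to $1$. Moreover $\mathfrak C(\N)=\N$, and its support is $\{z\in S,\ q\le1\}\cap b\Omega_\sigma$.
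\end{lem}
\begin{proof}
We compute $x_z=\phi_z-y\theta_z$, $y_z=(x-\phi)\theta_z$, $x_w=e^{i\theta}/2$, $x_{w\bar w}=0$ and $x_{w\bar z}=i\theta_{\bar z}x_w$. With \eqref{PDE} this gives
$$x''(\xi)=(a+yb-x|\theta_z|^2)|\xi_z|^2+2\re\big(i\theta_{\bar z}\bar\xi_z\,\partial x(\xi)\big).$$
Substituting $x=r-|t|^2$ and completing the square, we obtain
\begin{equation}\label{Hess}
r''(\xi)=(a+yb-r|\theta_z|^2)|\xi_z|^2+|\xi_t+i\theta_z\xi_zt|^2+2\re\big(i\theta_{\bar z}\bar\xi_z\,\partial r(\xi)\big).
\end{equation}
Let $\xi$ be a unit complex tangent vector at a boundary point. There $r=-\chi$ and $\partial r(\xi)=-\chi'\partial q(\xi)$, so the last term of \eqref{Hess} is $O(\epsilon_0\chi')$. Also $q''(\xi)\ge1/2$, and $a+yb$ is comparable to $h$. Therefore
\begin{equation}\label{comp}
\rho''(\xi)\asymp h|\xi_z|^2+|\xi_t+i\theta_z\xi_zt|^2+\chi'+\chi''|\partial q(\xi)|^2.
\end{equation}
The second term vanishes for some such $\xi$, so the least eigenvalue is at most $C\ell$.

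Fix a small $c_0>0$. If $\chi'\ge c_0$ or $|\xi_t+i\theta_z\xi_zt|\ge c_0$, then $\rho''(\xi)$ is bounded below by a positive constant. Otherwise $|\xi_t|+|\xi_w|=O(c_0+\epsilon_0)$, so $|\xi_z|\ge1/2$ and $\partial q(\xi)=\bar z\xi_z+O(c_0+\epsilon_0)$. Then either $|z|\ge1/10$ and $|\partial q(\xi)|\ge1/40$, or $|z|\le1/10$ and $h$ is bounded below. In all cases $\rho''(\xi)\ge c\ell$. When $\xi_z=0$ only the first alternative occurs, which proves the claim about the other eigenvalues.

Thus $S_\N=\{z\in S,\ q\le1\}\cap b\Omega_\sigma$. In the coordinates $(z,y,\zeta)$ on $\{r=0\}$, this set is $\{z\in S,\ |z|^2+(y-3)^2+|\zeta|^2+|\zeta|^4\le1\}$. By Lemma \ref{cheese}(b), it has positive surface measure near each of its points. So it is nowhere locally contained in a smooth hypersurface of $b\Omega_\sigma$. Hence $T_pS_\N=T_pb\Omega_\sigma$ for $p\in S_\N$, and $\mathfrak C(\N)=\N$.
\end{proof}

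\section{Holonomy and compactness}

In this section we work in $\{q<1\}$, where $\rho=r$. Unless stated otherwise, constants are independent of $\sigma$. Let
$$Z=\partial_z-i\theta_z\sum_kt_k\partial_{t_k}+2e^{-i\theta}\big(i\theta_z|t|^2-x_z\big)\partial_w.$$
Then $Zr=0$, and by \eqref{Hess}, $Z$ spans the Levi null space over $S$. In the coordinates $(z,r,y,\zeta)$, which preserve volume,
\begin{equation}\label{Z}
Z=\partial_z+\alpha(\partial_z)E+\beta(\partial_z)\partial_y+r\theta_z\partial_y,
\end{equation}
where $E=y\partial_y+\frac12\sum_k(\zeta_k\partial_{\zeta_k}+\bar\zeta_k\partial_{\bar\zeta_k})$, and $\alpha,\beta$ are the real one-forms
$$\alpha=2\re(-i\theta_z\,dz),\qquad\beta=2\re\big((i\phi_z-\phi\theta_z)\,dz\big).$$
Equations \eqref{PDE} say exactly that
\begin{equation}\label{curv}
d\alpha=-4b\,dm,\qquad d\beta+\beta\wedge\alpha=-4a\,dm.
\end{equation}

Solving $dy=y\alpha+\beta$ along a path in the $z$-plane gives an affine map $g(y)=\lambda y+c$ with $\lambda=\exp\int\alpha$. We call it the holonomy of the path. Let $\Hs$ be the $L^2$ space of $\{(r,y,\zeta):r<0\}$. The formula
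$$(U_gv)(r,\lambda y+c,\sqrt\lambda\,\zeta)=\lambda^{-(n-1)/2}v(r,y,\zeta)$$
defines a unitary representation of the affine group on $\Hs$, and $U_g$ is parallel transport for the connection
$$\nabla v=d_zv+\alpha\,\big(E+\tfrac{n-1}2\big)v+\beta\,\partial_yv$$
on $\Hs$-valued functions of $z$. So for a loop $\Gamma$ based at $z$ with holonomy $g$,
\begin{equation}\label{transport}
\|U_gv(z)-v(z)\|_\Hs\le\int_\Gamma\|\nabla v\|_\Hs .
\end{equation}
Similarly, $\big|d\|v\|_\Hs\big|\le\|\nabla v\|_\Hs$.

\begin{lem}\label{maximal}
Let $u=\sum u_kd\bar z_k$ be smooth, in the domain of $Q$, and supported in $\{q<1\}$. Write
$$u=v_1Z+\sum_{k=2}^{n-1}v_kZ_k+v_n\partial_w,\qquad Z_k=\partial_{t_k}-2e^{-i\theta}\bar t_k\partial_w.$$
Then
$$\|\nabla v_1\|^2+\|\partial_{\bar w}v_1\|^2+\sum_{k=2}^n\|v_k\|^2_{W^{1/2}}\le CQ(u).$$
\end{lem}
\begin{proof}
By \eqref{MK} and \eqref{Hess}, $\|v_k\|^2+\|\db v_k\|^2\le CQ(u)$ for all $k$, and $\int_{b\Omega}|v_k|^2\le CQ(u)$ for $2\le k\le n-1$. The functions $v_n$ and $rv_1$ vanish on the boundary, so their full gradients are controlled by their $\db$-derivatives. Hence $\|v_n\|_{W^1}^2+\|r\partial_yv_1\|^2\le CQ(u)$. The elliptic estimate $\|v\|_{W^{1/2}}\le C(\|\Delta v\|_{W^{-1}}+\|v\|_{L^2(b\Omega)})$ gives the claim for the remaining $v_k$ with $k\geq2$.

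For $2\le k\le n-1$ the field $Z_k$ is tangential and divergence free, so
$$\|Z_kv_k\|^2=\|\overline Z_kv_k\|^2+\big\langle(2e^{-i\theta}\partial_w-2e^{i\theta}\partial_{\bar w})v_k,v_k\big\rangle.$$
Integrating the $\partial_w$ term by parts produces $\db v_k$ and a boundary integral of $|v_k|^2$. Thus $\|Z_kv_k\|^2\le CQ(u)$. Since
$$-\db^*u=Zv_1+\sum Z_kv_k+\partial_wv_n+O(|u|),$$
we get $\|Zv_1\|^2\le CQ(u)$. Now $Zv_1$, $\overline Zv_1$ and $r\partial_yv_1$ are all controlled, and \eqref{Z} finishes the proof.
\end{proof}

Call a filled square \emph{active} if $\sigma_H=1$ for each of its holes of the second kind.

\begin{lem}\label{square}
Let $T$ be an active square of stage $j$, and let $2\cdot64^j\le m<2\cdot64^{j+1}$. Let $v$ be smooth and rapidly decreasing in $(r,y,\zeta)$, with Fourier transform in $y$ supported in $\{2^{m-2}\le|\xi|\le2^m\}$. Then
$$\|v\|_{L^2(T,\Hs)}\le Cj2^{-j}\|\nabla v\|_{L^2(T,\Hs)}.$$
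\end{lem}
\begin{proof}
Choose $H_1,H_2$ as in \eqref{sums}. Let $A_i$ be the annulus concentric with $H_i$ with radii $d_j/2$ and $d_j$. For $z\in T$ and $p_i\in A_i$, let $\Gamma_i$ be the loop that goes from $z$ to $p_i$ along a segment, once counterclockwise around the concentric circle through $p_i$, and back along the segment. Let $g_i(y)=\lambda_iy+c_i$ be its holonomy.

By Lemma \ref{cheese}(a) and \eqref{bump}, the other holes contribute at most $\varepsilon=2^{-1000\cdot64^j}$ to $a$ and $b$ inside either circle, provided $j_0$ is large. Note that $\varepsilon\le 2^{-7m}$. By \eqref{curv},
$$\lambda_1=1+O(\varepsilon),\qquad\lambda_2=\exp\big(-2^{-e(H_2)}+O(\varepsilon)\big),$$
and clearly $c_2=O(1)$. Inside the first circle write $\alpha=df+\alpha'$, with $|\alpha'|\le C\varepsilon$ and $f(p_1)=0$. Then $Y=e^{-f}y$ satisfies $dY=Y\alpha'+e^{-f}\beta$, and $d(e^{-f}\beta)=(-4e^{-f}a+O(\varepsilon))\,dm$. By Stokes' theorem, the translation part of the holonomy of this circle is $-2^{-e(H_1)}(1+O(2^{-j}))$. The holonomy of the segment has linear part $1+O(2^{-j})$ and bounded translation part, so the same formula holds for $c_1$.

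The commutator $g_1g_2g_1^{-1}g_2^{-1}$ is translation by $c=c_1(1-\lambda_2)+c_2(\lambda_1-1)$. Hence $2^{-m-1}\le|c|\le2^{-m+1}$, and $|e^{ic\xi}-1|\ge1/9$ on the Fourier support of $v$. Let $G$ equal $\|\nabla v\|_\Hs$ on $T$ and $0$ elsewhere. By unitarity and \eqref{transport},
$$\tfrac19\|v(z)\|_\Hs\le2\sum_{i=1}^2\|U_{g_i}v(z)-v(z)\|_\Hs\le2\sum_{i=1}^2\int_{\Gamma_i}G.$$

Average over $p_i\in A_i$ and take the $L^2(T)$ norm in $z$. The averaged integral over the circle is at most $C\|G\|_2$, and so contributes $C2^{-j}\|G\|_2$. For the segment, let $G_s(z)$ be the average of $G(p+s(z-p))$ over $p\in A_i$. Changing variables in $z$ gives $\|G_s\|_{L^2(T)}\le\|G\|_2/s$. For $s\le1/2$, changing variables in $p$ gives $G_s\le C\|G\|_2/d_j$, so $\|G_s\|_{L^2(T)}\le C8^j\|G\|_2$. Therefore $\int_0^1\|G_s\|_{L^2(T)}\,ds\le Cj\|G\|_2$. The segments have length at most $2^{1-j}$, and the lemma follows.
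\end{proof}

\begin{pro}\label{compact}
Suppose that for every $\epsilon>0$ we have $\sigma_H=1$ for all but finitely many holes $H$ of the second kind centered outside $\D(z_*,\epsilon)$. Then $N_1$ is compact on $\Omega_\sigma$.
\end{pro}
\begin{proof}
If not, let $u_k$ be as in Lemma \ref{Lambda}(a). After passing to a subsequence, $|u_k|^2dV$ converges to a probability measure $\nu$, which is supported on $S_\N$. We first show that $\nu(\{q<1\})=0$.

Let $\vartheta$ be a cutoff supported in $\{q<1\}$, and let $v^k$ be the coefficient of $Z$ in $\vartheta u_k$. By Lemma \ref{maximal} and Rellich's lemma, the other coefficients tend to zero in $L^2$. The functions $f_k(z)=\|v^k(z)\|_\Hs$ are bounded in $W^1$, so we may assume that $f_k\to f$ in $L^2$. Since $\nu$ is supported over $S$, $f$ vanishes on the holes. We must show that $f=0$ on $S$.

Choose an even smooth $\psi$, supported in $\{1/4\le|\xi|\le1\}$, with $\sum_m\psi(2^{-m}\xi)^2=1$ for $\xi\ne0$. Let $P_m$ be the Fourier multiplier $\psi(2^{-m}\xi)$ in $y$. The commutator $[E,P_m]$ is the multiplier $-2^{-m}\xi\psi'(2^{-m}\xi)$, and $P_m$ commutes with the other terms of $\nabla$. Hence
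$$\sum_m\|\nabla P_mv^k\|^2\le C(\|\nabla v^k\|^2+\|v^k\|^2)\le C',$$
with $C'$ independent of $k$. Let $G_J$ be the set of points that lie in an active square of stage $j$ for every $j\ge J$. Let $\Pi_J$ be the projection onto the frequencies $|\xi|\le2^{2\cdot64^J}$. Lemma \ref{square} gives
$$\int_{G_J}f_k^2\,dm\le\|\Pi_Jv^k\|^2+CC'J^24^{-J}.$$
Since $\partial_r=2e^{i\theta}\partial_{\bar w}-i\partial_y$, the functions $\partial_r\Pi_Jv^k$ are bounded in $L^2$ for fixed $J$. So the integral of $|\Pi_Jv^k|^2$ over $\{-\epsilon<r<0\}$ is $O(\epsilon)$, uniformly in $k$, while its integral over $\{r<-\epsilon\}$ tends to zero. Thus $\|\Pi_Jv^k\|\to0$ and $\int_{G_J}f^2\le CC'J^24^{-J}$. The sets $G_J$ increase, and by the hypothesis and Lemma \ref{cheese}(c) they cover almost all of $S$. Hence $f=0$.

So $\nu$ is supported on $\{q=1\}\cap b\Omega_\sigma$. This set has Property ($P$), as the functions $e^{M(q-1)-1}$ on $\{|q-1|<1/M\}$ show. Given $M$, take $\lambda$ as in the definition of Property ($P$), and a cutoff $\vartheta$ that equals $1$ near the set and is supported where $\lambda$ is defined. Then $\int|d\vartheta|^2|u_k|^2\to0$, and \eqref{MK} gives
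$$M/e\le\limsup Q(\vartheta u_k)\le2\sup Q(u_k).$$
This is impossible for large $M$.
\end{proof}

In the opposite direction, we need a bound that does not depend on how many holes have $\sigma_H\neq0$.

\begin{pro}\label{noncompact}
For $0<\epsilon\le1/100$ there is a constant $C(\epsilon)$ with the following property. If $\sigma_H=0$ for all but finitely many holes $H$ of the second kind centered in $\D(z_*,2\epsilon)$, then $\Lambda(\Omega_\sigma)\le C(\epsilon)$.
\end{pro}
\begin{proof}
We write $2H$ for the disc concentric with a hole $H$ and of twice its radius.

\emph{Step 1: a cutoff.} For a hole $H$ of stage $i$, let $\eta_H$ be $0$ on $2H$, be $1$ at distance at least $\sqrt{R_i}$ from the center, and be linear in the logarithm of the distance in between. Then $\int|d\eta_H|^2\le C48^{-i}$. Let $\eta_j$ be the minimum of the $\eta_H$ over the stages $j_0,\dots,j$, multiplied by a fixed cutoff that is supported in $\D(z_*,\epsilon/2)$ and equals $1$ near $z_*$. Since $\sum32^i48^{-i}<\infty$, and by Lemma \ref{cheese}(d),
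\begin{equation}\label{eta}
\int(\eta_j^2+|d\eta_j|^2)\,dm\le C_1(\epsilon)\int\eta_j^2\,dm,\qquad\int\eta_j^2\,dm\ge c_1(\epsilon)>0 .
\end{equation}

\emph{Step 2: removing the dilations.} Choose $J$ such that every hole of stage greater than $J$ has radius less than $\epsilon/100$ and, if it meets $\D(z_*,\epsilon)$, contributes nothing to $b$. Let $X$ be $\D(z_*,\epsilon)$ with the closures of the holes of stage at most $J$ removed. For $j\ge J$ the functions $\eta_j$ are supported in a fixed compact set $Y\subset X\cap\overline\D(z_*,\epsilon/2)$.

The form $\alpha$ is closed on $X$. Let $\widehat X\to X$ be the smallest covering on which $\alpha=df$. Its deck group is the group of periods of $\alpha$, which is isomorphic to some $\mathbb Z^d$, and $f$ separates the points of each fiber. We use the standard F{\o}lner construction, as in \cite{Br81}. Take $\kappa_0\in C_c^\infty(\widehat X)$ whose translates under the deck group sum to $1$ over a neighborhood of $Y$. Let $\kappa$ be the sum of its translates over a large cube $F\subset\mathbb Z^d$, divided by $|F|^{1/2}$. In each fiber over $Y$, $\kappa$ is locally constant, with value $|F|^{-1/2}$ or $0$, except at $o(|F|)$ points. So if $F$ is large,
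\begin{equation}\label{kappa}
\tfrac12\le\sum_{p\mapsto z}\kappa(p)^2\le2,\qquad\sum_{p\mapsto z}|d\kappa(p)|^2\le1,\qquad z\in Y.
\end{equation}
We may assume that $\kappa$ is supported in a smoothly bounded open set $\Sigma\Subset\widehat X$ lying over $\D(z_*,2\epsilon/3)$. Constants $C_\Sigma$ below may depend on $\sigma$ and $\Sigma$, but not on $j$.

\emph{Step 3: removing the translations.} Put $\gamma=e^{-f}\beta$. We claim that for large $j$ there are a number $\tau_j\ge j$ and a function $g_j$ of modulus one, smooth on the part $\Sigma_j$ of $\Sigma$ that lies over none of the discs $2H$ of stage at most $j$, such that
\begin{equation}\label{gauge}
\|dg_j+i\tau_j\gamma g_j\|_{L^2(\Sigma_j)}\to0\qquad\text{as }j\to\infty.
\end{equation}

Write $a=a'+a''$, where $a''$ is the contribution of the holes of stage greater than $j$. For fixed $\theta$, the function $\phi$ and the form $\beta$ are linear in $a$. So correspondingly $\gamma=\gamma'+\gamma''$, where by \eqref{bump} and \eqref{curv},
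$$|\gamma''|\le C_\Sigma2^{-64^j},\qquad d\gamma'=-4e^{-f}a'\,dm.$$
If $H$ has stage greater than $J$ and $2H$ meets the projection of $\Sigma$, then $2H\subset X$, so $2H$ lifts to disjoint discs. Modify $\gamma'$ inside those lifts, for the stages at most $j$, so as to move its differential to a point mass at each center. We find that $\gamma'$ agrees on $\Sigma_j$ with a closed form on $\Sigma\setminus K_j$, where $K_j$ is a set of at most $C_\Sigma32^j$ lifted centers.

For each $c\in\overline\Sigma$ there is a holomorphic function $k_c$ on $\widehat X$ whose only zero in $\overline\Sigma$ is a simple zero at $c$, and which satisfies $|dk_c/k_c|\le C_\Sigma/\operatorname{dist}(\cdot,c)$ on $\Sigma$. Indeed, the Weierstrass theorem on open Riemann surfaces gives such a function for one point $c_0$, the functions $k_{c_0}-k_{c_0}(c)$ work for $c$ near $c_0$, and $\overline\Sigma$ is compact. The space $H^1(\Sigma\setminus K_j,\R)$ is spanned by the forms $d\arg k_c$, $c\in K_j$, together with $H^1(\Sigma,\R)$. The latter is spanned by the forms $d\arg k$ for finitely many fixed, smooth, zero-free functions $k$ on $\overline\Sigma$. Hence, on $\Sigma_j$,
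$$\gamma'=d\varphi+\sum_{\nu=1}^Ns_\nu\,d\arg k_\nu,\qquad N\le C_\Sigma32^j,\qquad\|d\arg k_\nu\|_{L^2(\Sigma_j)}\le C_\Sigma\sqrt{\log(1/R_j)}\le C_\Sigma7^j,$$
with $\varphi$ and the $s_\nu$ real. By Dirichlet's approximation theorem there are integers $\tau_j$ and $m_\nu$ with
$$j\le\tau_j\le j\,300^{jN},\qquad|\tau_js_\nu-m_\nu|\le300^{-j}.$$
Let $g_j=e^{-i\tau_j\varphi}\prod_\nu(k_\nu/|k_\nu|)^{-m_\nu}$. The norm in \eqref{gauge} is at most
$$C_\Sigma(32\cdot7/300)^j+C_\Sigma\,j\,300^{C_\Sigma j32^j}\,2^{-64^j},$$
which tends to zero. The claim is proved.

\emph{Step 4: the test forms.} Let $\vartheta(\omega,\zeta)$ be a fixed cutoff that is supported in $\{|\omega-3i|^2+|\zeta|^2<1/4\}$ and equals $1$ on $\{|\omega-3i|^2+|\zeta|^2<1/8\}$. Put $\mu=\tau_je^{-f}$ and
$$V_j=\vartheta\,\eta_j(z)\sum_{p\mapsto z}\kappa(p)\,g_j(p)\,\mu(p)^{(n-1)/2}e^{\mu(p)\omega},\qquad u_j=V_jZ.$$
The form $u_j$ is Lipschitz, is supported in $\{q<1\}$, and lies in the domain of $Q$. Also
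$$Q(u_j)\le C\big(\|V_j\|^2+\|ZV_j\|^2+\|\overline ZV_j\|^2+\|\partial_{\bar w}V_j\|^2+\|\db_tV_j\|^2\big).$$
The derivatives $\partial_{\bar w}$ and $\db_t$ fall only on $\vartheta$. From \eqref{Z} and $d\mu=-\mu\alpha$ we get
$$Z(\mu\omega)=i\tau_j\gamma(\partial_z)+2i\theta_z\mu r,\qquad\overline Z(\mu\omega)=i\tau_j\gamma(\partial_{\bar z}).$$
So, apart from the factor $\vartheta$ and its derivatives, each of the five functions above is a sum over the fiber of terms $c(p)\mu(p)^{(n-1)/2}e^{\mu(p)\omega}$, where $c$ does not depend on $y$ and
$$|c|\le C\Big(|d(\eta_j\kappa)|+|\eta_j\kappa|\big(1+\mu|r|+|dg_j+i\tau_j\gamma g_j|\big)\Big).$$

A fiber has at most $C_\Sigma$ points in $\Sigma$, and the values of $\mu$ at these points differ by at least $\tau_j/C_\Sigma$. Hence for large $j$ the exponentials $e^{i\mu(p)y}$ are almost orthogonal on any fixed interval: the square norm of a linear combination is within a factor $2$ of the sum of the square norms. By scaling, the integrals of $\mu^{n-1}e^{2\mu x}$ and of $\mu^{n-1}e^{2\mu x}(1+\mu|r|)^2$ over $\{(r,\zeta):r<0\}$ are constants depending only on $n$, and they concentrate at $x=0$, $\zeta=0$ as $\mu\to\infty$. Using \eqref{kappa} and \eqref{gauge}, we find that for large $j$,
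$$\|u_j\|^2\ge c\int\eta_j^2\,dm,\qquad Q(u_j)\le C\int(\eta_j^2+|d\eta_j|^2)\,dm+o(1),\qquad\int\delta|u_j|^2=o(1),$$
where $c$ and $C$ do not depend on $\sigma$ or $\Sigma$. By \eqref{eta}, $\Lambda_l(\Omega_\sigma)\le CC_1(\epsilon)/c$ for every $l$.
\end{proof}

\section{The main results and example}

\begin{proof}[Proof of Theorem \ref{main}]
For any smooth family, Lemma \ref{Lambda} shows that the parameters at which $N_1$ is compact form the set
$$\bigcap_{M=1}^\infty\bigcup_{l=1}^\infty\{s:\Lambda_l(\Omega_s)\ge M\},$$
and that each set in braces is closed. So it is an $F_{\sigma\delta}$ set.

Conversely, let $A=\bigcap_kA_k$ with each $A_k$ an $F_\sigma$ set. Write $\R\setminus A_k=\bigcap_iU_{k,i}$, where the $U_{k,i}$ are open and decrease in $i$. For each $(k,i)$ choose a sequence of smooth functions with values in $[0,1]$, whose supports are compact subsets of $U_{k,i}$ and are locally finite in $U_{k,i}$, such that at each point of $U_{k,i}$ one of the functions equals $1$. List all of these functions as $\psi_1,\psi_2,\dots$, and let $k(\nu)$ be the index $k$ to which $\psi_\nu$ belongs. Then:
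\begin{enumerate}[(1)]
\item if $s\in A_k$, only finitely many $\nu$ with $k(\nu)=k$ have $\psi_\nu(s)\ne0$;
\item if $s\notin A_k$, infinitely many $\nu$ with $k(\nu)=k$ have $\psi_\nu(s)=1$.
\end{enumerate}

Let $\epsilon_k=2^{-k}/100$ and $J_0=j_0-1$. We choose integers $J_0<J_1<\cdots$ inductively. Given $J_{\nu-1}$, put $k=k(\nu)$. For $J>J_{\nu-1}$, let $\mathcal B_{\nu,J}$ be the set of holes of the second kind that are centered in $\D(z_*,2\epsilon_k)$ and have stage in $(J_{\nu-1},J]$. The sets
$$\mathcal X_J=\{\sigma\in\mathcal X:\ \sigma_H=0\text{ for all }H\in\mathcal B_{\nu,J}\}$$
are compact and decrease in $J$. By Proposition \ref{noncompact}, their intersection lies in
$$\{\sigma:\ \Lambda_\nu(\Omega_\sigma)<C(\epsilon_k)+1\},$$
which is open by Lemma \ref{Lambda}(b). So we can choose $J_\nu$ such that $\mathcal X_{J_\nu}$ lies in this open set and $J_\nu\ge\|\psi_{\nu+1}\|_{C^{\nu+1}}$.

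Define $\sigma_H(s)=1-\psi_\nu(s)$ for $H\in\mathcal B_{\nu,J_\nu}$, and $\sigma_H(s)=1$ for all other holes of the second kind. Let $\Omega_s=\Omega_{\sigma(s)}$. For a hole of stage $j$, the derivative of order $l$ of $\sigma_H$ is at most $C_l\,j$. By \eqref{bump}, $a$ and $b$ are smooth in $(z,s)$. Hence so are $\theta$ and $\phi$, and $\{\Omega_s\}$ is a smooth family.

Let $s\in A$ and $\epsilon>0$. A hole centered outside $\D(z_*,\epsilon)$ with $\sigma_H(s)\ne1$ belongs to some $\mathcal B_{\nu,J_\nu}$ with $2\epsilon_{k(\nu)}>\epsilon$ and $\psi_\nu(s)\ne0$. By (1) there are finitely many such holes. So $N_1$ is compact on $\Omega_s$ by Proposition \ref{compact}.

If $s\notin A$, then $s\notin A_k$ for some $k$. By (2), $\Lambda_\nu(\Omega_s)<C(\epsilon_k)+1$ for infinitely many $\nu$. Since $\Lambda_\nu$ increases with $\nu$, we get $\Lambda(\Omega_s)<\infty$, and $N_1$ is not compact.

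Finally, $F_s=\Psi_{\sigma(s)}^{-1}\circ\Psi_{\sigma(0)}$ preserves the functions $z$ and $q$. Since $h$ and $S$ do not depend on $\sigma$, statements (i) and (ii) follow from Lemma \ref{Levi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
There is an $F_{\sigma\delta}$ set $A\subset\R$ that is not a countable union of $G_\delta$ sets \cite[Theorem 22.4]{Ke95}. Take the family that Theorem \ref{main} provides for $A$. Each of the given conditions holds on a $G_\delta$ set of parameters, and this set is contained in $A$. So some $s\in A$ satisfies none of the conditions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Apply Theorem \ref{main} with $A=\{0\}$, and take $\Omega_0$ and $\Omega_1$.
\end{proof}

\begin{example}
Let $n=2$, and consider the two constant sequences in $\mathcal X$. If $\sigma_H=0$ for all $H$, then $\theta=0$, and in $\{q<1\}$ the domain is
$$\re w+\phi(z)<0,\qquad\phi_{z\bar z}=h.$$
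The holonomy of every loop is a translation, and $N_1$ is not compact by Proposition \ref{noncompact}. If $\sigma_H=1$ for all $H$, then in $\{q<1\}$ the domain is
$$\re(e^{i\theta(z)}w)+\phi(z)<0,$$
with $\theta$ and $\phi$ given by \eqref{PDE}, and $N_1$ is compact by Proposition \ref{compact}.

In the coordinates $(z,y)$, both Levi cores are supported on $\{z\in S,\ |z|^2+(y-3)^2\le1\}$, a set of positive surface measure. In $\{q<1\}$ the Levi form $r''(Z)$ equals $h$ on the first boundary and $a+yb$ on the second, and $h\le a+yb\le5h$. What distinguishes the two domains is that the holonomies of the second do not commute.
\end{example}

\end{document}
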